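\documentclass[a4paper,reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.74,0.78}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\W}{\mathbf W}
\newcommand{\bW}{\overline{\mathbf W}}
\newcommand{\bmu}{\overline\mu}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Piv}{Piv}
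\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Poisson Systems of Wiener Sausages: Coupling with Brownian Interlacements and Convergence Rate of the Critical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vacant set of a Poisson system of Wiener sausages in $\R^d$, $d\geq3$, with radius one, lifetime $t$ and intensity $\alpha/t$. As $t\to\infty$, it converges locally to the vacant set of Brownian interlacements at level $\alpha$.

We show that this approximation remains valid in infinite volume and through the phase transition. The percolation functions of the two models, and hence their critical points, differ by a shift of at most $t^{-\gamma+o(1)}$ in $\alpha$, where $\gamma=1/4$ for $d=3$ and $\gamma=1/2$ for $d\geq4$. For $d\in\{3,4\}$ this is the rate predicted by the Weinrib--Halperin exponent $2/(d-2)$.

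We also couple the two models, with the same shift, so that each contains the other in a ball of stretched-exponential radius. For $d\in\{3,4\}$ the exponent $\gamma$ in this coupling is optimal. The main tool is an exchange of arms between two Brownian paths, hidden inside a ball of fixed radius.
\end{abstract}

\section{Introduction}

{\it Notation.} Throughout, $d\geq3$. The open Euclidean ball with center $z$ and radius $r$ is $B(z,r)$, and $B_r=B(0,r)$. We write $\overline E$ for the closure of a set $E$ and $|E|$ for its volume. The Newtonian capacity $\capa$ is normalized by the Green function of standard Brownian motion. For a path $w$, the \emph{sausage} $S(w)$ is the closed $1$-neighbourhood of its range.

\subsection{Overview}

Erhard, Mart\'inez and Poisat \cite{EMP17} introduced the following model. Start an independent Brownian motion from each point of a Poisson process of intensity $\lambda$ in $\R^d$, run it up to time $t$, and let $\mathcal O_{t,r}$ be the $r$-neighbourhood of the union of these paths. They proved that $\mathcal O_{t,r}$ has a percolation transition. Their open questions (1) and (3) ask what the complement of $\mathcal O_{t,r}$ looks like, and how far the expected relation to interlacements, when $t\to\infty$ with $\lambda t$ fixed, can be made rigorous. These two questions are our subject.

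By scaling we may take $r=1$, and we use closed neighbourhoods. Let $V_t^\alpha$ be the complement of $\mathcal O_{t,1}$ when $\lambda=\alpha/t$. We call $\alpha$ the \emph{level}. Let $V_\infty^\alpha$ be the vacant set of Sznitman's Brownian interlacements \cite{Szn13} at level $\alpha$ and radius one. Its trace on $\overline B_R$ is obtained by removing the sausages of a Poisson number, with mean $\alpha\capa(\overline B_{R+1})$, of independent Brownian motions started uniformly on $\partial B_{R+1}$ and run forever. For $t\in(0,\infty]$ set
\[
\theta_t(\alpha)=\P(0\text{ lies in an unbounded component of }V_t^\alpha),\qquad
\alpha_c(t)=\sup\{\alpha:\theta_t(\alpha)>0\}.
\]
Li \cite{Li20} proved that $\alpha_*:=\alpha_c(\infty)$ belongs to $(0,\infty)$.

It is not hard to see that $V_t^\alpha$ converges to $V_\infty^\alpha$ in every fixed ball. This does not determine where percolation occurs. Correlations in $V_\infty^\alpha$ decay like $|x|^{2-d}$, whereas those in $V^\alpha_t$ die out beyond distance $\sqrt t$, so the two models differ at all large scales.

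\subsection{Results}

Let
\[
\gamma=1/4\quad\text{if }d=3,\qquad \gamma=1/2\quad\text{if }d\geq4 .
\]

\begin{theorem}{\rm\bf [Convergence of the percolation function and of the critical point]}\label{thm:main}
Let $\eps>0$. For all sufficiently large $t$ and all $\alpha\geq0$, with $\Delta=t^{-\gamma+\eps}$,
\[
\theta_\infty(\alpha+\Delta)\leq\theta_t(\alpha)\qquad\text{and}\qquad\theta_t(\alpha+\Delta)\leq\theta_\infty(\alpha).
\]
In particular, $|\alpha_c(t)-\alpha_*|\leq t^{-\gamma+\eps}$.
\end{theorem}

In the parametrization of \cite{EMP17}, let $t_v(\lambda,r)$ be the supremum of the times at which the complement of $\mathcal O_{t,r}$ percolates.

\begin{corollary}{\rm\bf [Critical time of the vacant set]}\label{cor:time}
For every $\eps>0$, as $\lambda r^d\to0$,
\[
t_v(\lambda,r)=\frac{\alpha_*+O\big((\lambda r^d)^{\gamma-\eps}\big)}{\lambda r^{d-2}}.
\]
\end{corollary}

The next two results concern the sets themselves.

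\begin{theorem}{\rm\bf [Coupling]}\label{thm:coupling}
Let $\eps>0$ and $\alpha_0<\infty$. There is $c>0$ such that the following holds for all sufficiently large $t$, with $\Delta=t^{-\gamma+\eps}$. For all $\alpha\in[\Delta,\alpha_0]$ and $R\geq1$ there is a coupling under which
\begin{equation}\label{eq:sandwich}
V_t^{\alpha+\Delta}\cap \overline B_R\ \subseteq\ V_\infty^\alpha\cap \overline B_R\ \subseteq\ V_t^{\alpha-\Delta}\cap \overline B_R
\end{equation}
with probability at least $1-R^d\exp(-t^c)$.
\end{theorem}

\begin{theorem}{\rm\bf [Optimality of the coupling for $d\in\{3,4\}$]}\label{thm:optimal}
For every $d\geq3$ and $\alpha>0$ there are $c,K>0$ such that, for $t$ large, $R=K\sqrt t$ and $0\leq\Delta\leq ct^{-(d-2)/4}$, the event \eqref{eq:sandwich} has probability at most $1-c$ under every coupling.
\end{theorem}

\subsection{Discussion}

{\it Motivation and related models.} Random interlacements \cite{Szn10} describe the local picture left by a long random walk on a large torus, and Brownian interlacements are their continuum version. The unbounded component of $V^\alpha_\infty$ is unique, as shown by Mu and Sapozhnikov \cite{MS23}. For the occupied set $\mathcal O_{t,r}$, the order of the critical time as $r\to0$ was found by Erhard and Poisat \cite{EP16}.

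Replacing infinite trajectories by finite ones is a standard way to remove the long-range dependence, see for instance Bowen \cite{Bow19}. The work closest to ours is that of Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira on $\Z^d$. In \cite{DGRST23b} they compare systems of walks of different lengths, and in \cite{DGRST23a} they use this to prove sharpness of the phase transition. The difficult inclusion, that of long walks in short ones, is obtained there outside a set of \emph{obstacles} in which the short walks are rewired. They ask how small this set can be. Under a lower bound on disconnection probabilities, they deduce a comparison of boundary clusters for walks of length $L$, with a relative change of level $(\log L)^{-3}$.

\medskip\noindent
{\it Comments on the results.} Theorem \ref{thm:coupling} shows that, in the continuum, no obstacles and no assumption on the level are needed. Together with Theorem \ref{thm:optimal}, it identifies the smallest admissible change of level as $t^{-(d-2)/4+o(1)}$ for $d\in\{3,4\}$.

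Theorem \ref{thm:main} does not follow from the coupling, whose error grows with the volume. To our knowledge, no power-law bound on the displacement of the critical point was known, either on the lattice or in the continuum. The proof does not use any sharpness result.

For $d<6$, the correlation length of $V_\infty^\alpha$ is predicted to grow like $|\alpha-\alpha_*|^{-2/(d-2)}$, see \cite{WH83,Wei84}, and \cite{DPR23} for rigorous results on a related solvable model. Cutting off correlations at distance $\sqrt t$ should then move the critical point by $t^{-(d-2)/4}$. Theorem \ref{thm:main} proves the upper half of this prediction for $d\in\{3,4\}$. We do not prove the lower half: Theorem \ref{thm:optimal} concerns the coupling and not the critical point.

\medskip\noindent
{\it Open questions.}\\
{\bf (1)} Is $|\alpha_c(t)-\alpha_*|\geq t^{-1/4-o(1)}$ for $d=3$?\\
{\bf (2)} What is the optimal exponent in Theorem \ref{thm:coupling} for $d\geq5$?

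\medskip\noindent
{\it Sketch of the proofs.} $\bullet$ Fix a monotone event and let $a(u)$ be the effect on its probability of adding one sausage of lifetime $u$, integrated over its position. Changing the lifetime at a fixed level has little effect if $a$ is almost linear. To prove this, we add four Brownian arms issued from one point. They can be paired into two paths in different ways. For each pairing, one of the two paths is almost indistinguishable from those already present, so the effects of the two paths add up. Comparing two pairings shows that the increments of $a$ are almost constant.

The exchange takes place inside a ball covered by one of the paths. This ball plays the role of the obstacles of \cite{DGRST23b}, but it has a fixed radius and is carried by the added path. We also borrow from \cite{DGRST23b} the idea of decoupling two pieces of a path by a time gap.

$\bullet$ To reach infinite volume we use the interpolation method of Aizenman and Grimmett \cite{AG91}, in the multiscale form of \cite{DGRS23,DGRST23a}. As in those papers, the error involves the probability that a large ball is pivotal, and it is controlled when both connection and disconnection are not too unlikely. We bound it by a short argument based on the FKG and Poincar\'e inequalities. The remaining cases are handled by two finite box criteria. The supercritical one uses gluing by sprinkling, in the spirit of \cite{GM90,BT17}.

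\subsection{Outline of the paper}

Section \ref{sec:prelim} sets up the Poisson framework. Section \ref{sec:doubling} compares the lifetimes $t$ and $2t$. Theorems \ref{thm:coupling} and \ref{thm:optimal} are proved in Section \ref{sec:coupling}, and Theorem \ref{thm:main} and its corollary in Section \ref{sec:main}. The appendix contains the proof of the finite box criteria.

From now on we fix $\eps\in(0,1/20)$ and a bound $\alpha_0\geq \alpha_*+2$ on the levels. Constants $c,C$ depend only on $d,\eps,\alpha_0$ and may change from line to line. We prove the theorems with $\Delta=t^{-\gamma+5\eps}$ and $\alpha\leq\alpha_0-1$. This suffices, since $\eps$ and $\alpha_0$ are arbitrary.

\section{Preliminaries on Poisson systems of grains}\label{sec:prelim}

\subsection{Introduction to the framework}

A \emph{grain} is a non-empty compact subset of $\R^d$. An \emph{intensity} is a measure $\nu$ on grains such that
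\[
\|\nu\|:=\sup_z\nu\big(S:S\cap\overline B(z,1)\neq\emptyset\big)<\infty .
\]
It has \emph{range} $L$ if it is carried by grains of diameter at most $L$. It is \emph{isotropic} if it is invariant under all isometries. Under $\P_\nu$, $\omega$ is a Poisson process with intensity $\nu$, and $V$ is the complement of the union of its grains. We write $E\lr F$ in $D$ if a path in $V\cap D$ joins $E$ to $F$, and we omit $D$ when $D=\R^d$.

An \emph{increasing event} $A$ is a measurable family of open sets that is stable under enlargement. It is \emph{local} if it depends only on the trace on some ball $\overline B_R$. Given $\nu$ and a local increasing event $A$, put
\[
p(S)=\P_\nu(V\in A,\ V\setminus S\notin A),\qquad I(\mu)=\int p(S)\,\mu(dS),
\]
\[
\Piv(z,\rho)=\{V\cup B(z,\rho)\in A,\ V\setminus\overline B(z,\rho)\notin A\},\qquad Q(\rho)=\int_{\R^d}\P_\nu(\Piv(z,\rho))\,dz .
\]
The dependence on $\nu$ and $A$ is left implicit. We have $Q(\rho)\leq C(R+\rho)^d$. The event $\Piv(z,\rho)$ does not depend on the grains contained in $B(z,\rho)$, and
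\begin{equation}\label{eq:pivincl}
\{V\in A,\ V\setminus S\notin A\}\subseteq\Piv(z,\rho)\qquad\text{whenever }S\subseteq B(z,\rho).
\end{equation}

We use four standard facts, see \cite[Chapters 4 and 18--20]{LP18}.
\begin{itemize}
\item \emph{Mecke equation:} $\E_\nu\sum_{S\in\omega}f(S,\omega)=\int\E_\nu f(S,\omega+\delta_S)\,\nu(dS)$ for $f\geq0$.
\item \emph{Russo formula:} $\frac{d}{du}\P_{\nu+u\mu}(A)=-I(\mu)$, where $I$ is computed under $\P_{\nu+u\mu}$.
\item \emph{FKG inequality:} two increasing events, or two decreasing events, are positively correlated.
\item \emph{Poincar\'e inequality:} $\Var_\nu f\leq\int\E_\nu[(f(\omega+\delta_S)-f(\omega))^2]\,\nu(dS)$.
\end{itemize}
Let $\Gamma$ be a measurable set of grains, and let $\P'$ be the conditional law given the grains of $\omega$ outside $\Gamma$. The FKG inequality holds under $\P'$, and the Poincar\'e inequality gives
\begin{equation}\label{eq:poincare}
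\E_\nu\big[\P'(A)\P'(A^c)\big]\leq I(\nu|_\Gamma).
\end{equation}

All our comparisons take the following form. Here $C_0$ is a large constant depending on $d$ and $\alpha_0$.

\begin{definition}\label{def:prec}
We write $\nu\prec_t\nu'$ if there are isotropic intensities $(\nu_u)_{0\leq u\leq1}$ of range $2t$, with $\|\nu_u\|\leq C_0$, $\nu\leq\nu_0$ and $\nu_1\leq\nu'$, having the following property. For every local increasing $A$, the map $u\mapsto\P_{\nu_u}(A)$ is continuous and, except at finitely many points,
\begin{equation}\label{eq:prec}
-\frac{d}{du}\P_{\nu_u}(A)\geq\frac1t\,I(\nu_u)-e^{-t^\eps/2}\,Q(3t),
\end{equation}
where $I$ and $Q$ are computed under $\P_{\nu_u}$.
\end{definition}

If $A$ depends only on $\overline B_R$, then \eqref{eq:prec} implies
\begin{equation}\label{eq:local}
\P_{\nu_v}(A)\leq\P_{\nu_u}(A)+C(R+t)^de^{-t^\eps/2},\qquad 0\leq u\leq v\leq1 .
\end{equation}

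\subsection{Wiener sausages}

Let $\W_u$ be the measure on Brownian paths of duration $u$ whose starting point is distributed according to Lebesgue measure. We use the same symbol for its image under $w\mapsto S(w)$. For any $k\in[0,u]$, one also obtains $\W_u$ by distributing $w(k)$ according to Lebesgue measure and running two independent Brownian motions from that point. The set $V_t^\alpha$ corresponds to the intensity $\alpha\mu^t$, where $\mu^t=\W_t/t$. We let $\bmu^t$ be the restriction of $\mu^t$ to grains of diameter at most $t$.

For a closed ball $E$, let $m_E(u)$ be the $\W_u$-measure of the paths that visit $E$. By \cite{Spi64,Get65},
\begin{equation}\label{eq:spitzer}
m_E(u)/u\to\capa(E)\qquad\text{as }u\to\infty .
\end{equation}
Hence $\|\W_u\|\leq C(1+u)$. Since the diameter of a Brownian path has Gaussian tails, we also have $\bmu^t(S\ni0)\geq c$ for large $t$.

\begin{lemma}\label{lem:limit}
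For fixed $\alpha$ and $R$, the law of $V\cap\overline B_R$ under $\P_{\alpha\bmu^t}$ converges in total variation to the law of $V_\infty^\alpha\cap\overline B_R$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Only paths that visit $E=\overline B_{R+1}$ matter. Among them, those that start in $E$ and those removed by the truncation have $\mu^t$-measure $o(1)$. For paths started outside $E$, rotation invariance shows that the entrance point is uniform on $\partial E$, whatever the entrance time $u$. This time has measure $t^{-1}dm_E(u)$ on $(0,t]$, which gives mass $b\capa(E)+o(1)$ to $(0,bt]$ for every $b\in(0,1]$. After time $u$ the path is a Brownian motion of duration $t-u$. By transience, prolonging it forever changes its trace on $E$ with a probability that vanishes as $t-u\to\infty$. So the intensities of the traces converge in total variation, and so do the Poisson processes.
\end{proof}

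\subsection{Absorption of a grain}

Suppose that two grains are added, and that the first one, given the second, could be any of a large number of grains of $\omega$. The next lemma says that their effects add up.

\begin{lemma}\label{lem:absorb}
Let $t,\Lambda\geq1$ and $0<g\leq1/\Lambda$. Let $\mu'\leq\int\W_u\,n(du)$ be an intensity, where $n$ is a measure of finite mass $|n|$. Let $\Pi$ be a measure on pairs of grains $(S,S')$ with $\diam(S\cup S')\leq t$. Assume that $\Pi\leq g\,\nu\otimes\mu'$ and that the second marginal of $\Pi$ is at most $\mu'$. Then
\[
\Big|\int\big[p(S\cup S')-p(S)-p(S')\big]\,d\Pi\Big|\leq10\sqrt{g\Lambda}\;I(\mu')+2|n|\,e^{-\Lambda}Q(3t).
\]
\end{lemma}

\begin{proof}
Let $f\leq g$ be a density of $\Pi$ with respect to $\nu\otimes\mu'$ that vanishes when $\diam(S\cup S')>t$. Fix $S'$ and put $G=\sum_{S\in\omega}f(S,S')$. For $\mu'$-almost every $S'$ we have $\E_\nu G\leq1$, and therefore $\Var_\nu G\leq g$. Note that
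\[
p(S\cup S')-p(S)=\P_\nu\big(V\setminus S\in A,\ (V\setminus S)\setminus S'\notin A\big).
\]
By the Mecke equation, the integral in the statement equals
\begin{equation}\label{eq:mecke}
\int\E_\nu\big[(G-\E_\nu G)\,\one\{V\in A,\ V\setminus S'\notin A\}\big]\,\mu'(dS').
\end{equation}
Let $x=10\sqrt{g\Lambda}\leq10$. Bernstein's inequality for Poisson sums gives
\[
\P_\nu(|G-\E_\nu G|>x)\leq2\exp\Big(-\frac{x^2}{2g+2gx/3}\Big)\leq2e^{-2\Lambda}.
\]
By Cauchy--Schwarz, $\E_\nu[|G-\E_\nu G|;\,|G-\E_\nu G|>x]\leq2e^{-\Lambda}$.

If $z\in S'$, then $G$ depends only on grains contained in $B(z,3t)$, so it is independent of $\Piv(z,3t)$. By \eqref{eq:pivincl}, the integrand in \eqref{eq:mecke} is at most $x\,p(S')+2e^{-\Lambda}\P_\nu(\Piv(z,3t))$ in absolute value. Take for $z$ the starting point of the path and integrate.
\end{proof}

\section{Doubling the lifetime}\label{sec:doubling}

Let $\sigma_t=t^{-\gamma+4\eps}$. This section proves the following statement.

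\begin{proposition}\label{prop:doubling}
For $t$ large and all $\alpha\in[0,\alpha_0]$,
\[
\alpha\bmu^t\prec_t(\alpha+\sigma_t)\bmu^{2t}\qquad\text{and}\qquad\alpha\bmu^{2t}\prec_t(\alpha+\sigma_t)\bmu^t .
\]
\end{proposition}

\subsection{Reduction to a comparison of influences}

Throughout the section $t$ is large, and
\[
\Lambda=t^\eps,\qquad\delta=t^{-\gamma},\qquad\kappa=1+2\gamma\in\{3/2,\,2\}.
\]
We fix an intensity $\nu$ and a local increasing event $A$. The symbol $\cR$ stands for any quantity bounded in absolute value by $Ct^Ce^{-\Lambda}Q(3t)$.

For $u\leq20t$, let $\bW_u$ be the restriction of $\W_u$ to grains of diameter at most $t$, and let $a(u)=I(\bW_u)$. For an interval $J$, we denote by $\W_J$, $\bW_J$ and $a(J)$ the corresponding averages over $u\in J$, and by $m(J)$ the midpoint of $J$. For a random grain $S$ containing the origin, put
\[
\langle S\rangle=\int_{\R^d}\E\big[p(z+S);\ \diam S\leq t\big]\,dz .
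\]
By \eqref{eq:pivincl}, removing an event of probability $q$ from this expectation changes $\langle S\rangle$ by at most $q\,Q(3t)$. All random grains below have diameter larger than $t$ with probability at most $Ce^{-ct}$. For such grains, $S\subseteq S'$ implies $\langle S\rangle\leq\langle S'\rangle+\cR$. In particular,
\begin{equation}\label{eq:mono}
a(u)\leq a(u')+\cR\quad(u\leq u'),\qquad I(\bmu^t)=\frac{a(t)}t,\qquad I(\bmu^{2t})=\frac{a(2t)}{2t}+\cR .
\end{equation}
We use these relations without further comment.

We need two auxiliary intensities. The first is $\pi_*=\bW_{(6t/7,\,t]}/t$. For the second, let $\cJ$ be the family of intervals
\[
(x+js,\ x+(j+1)s],\qquad x\in\{0,t,2t\},\quad j\in\{-2,\dots,5\},\quad s\in\{t,\tfrac t2,\tfrac t4,\dots\},
\]
subject to $s\geq\sqrt t$ and $x+js\geq s$. Put
\[
\pi=\frac{\sum_{J\in\cJ}\bW_J}{\sum_{J\in\cJ}m(J)} .
\]
The family has at most $C\log t$ members, and the denominator is comparable to $t\cdot\#\cJ$. Both $\|\pi\|$ and $\|\pi_*\|$ are bounded by a constant.

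\begin{lemma}\label{lem:linear}
Suppose that $\nu\geq\delta\pi_*$ and that $\nu\geq\xi\pi$ for some $\xi\in[0,\alpha_0]$. Then, with $\eta=\min(1,\Lambda^3\delta/\sqrt\xi)$,
\[
|I(\pi)-I(\bmu^t)|+|I(\bmu^{2t})-I(\bmu^t)|\leq C\eta\,I(\bmu^t)+\cR .
\]
\end{lemma}

We first deduce the proposition from this lemma, which is proved in Section \ref{sec:linear}.

\begin{proof}[Proof of Proposition \ref{prop:doubling}]
Let $(\mu,\mu')$ be $(\bmu^t,\bmu^{2t})$ or $(\bmu^{2t},\bmu^t)$. Under any $\nu$, \eqref{eq:mono} gives
\begin{equation}\label{eq:dominate}
I(\pi_*)\leq I(\bmu^t)+\cR\leq2I(\mu')+\cR .
\end{equation}
Let $\phi(v)=C_1\Lambda^3\delta\int_0^v(x(1-x))^{-1/2}dx$, where $C_1$ is a large constant. We concatenate the two paths
\begin{align*}
v&\mapsto\alpha\big[(1-v)^2\mu+2v(1-v)\pi+v^2\mu'\big]+\delta\pi_*+(\phi(v)+\delta v)\mu',\\
v&\mapsto(\alpha+\phi(1)+\delta+3\delta v)\mu'+(1-v)\delta\pi_*,
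\end{align*}
each indexed by $v\in[0,1]$. The concatenation starts above $\alpha\mu$ and ends below $(\alpha+\sigma_t)\mu'$.

Along the first path, Lemma \ref{lem:linear} applies with $\xi=2\alpha v(1-v)$. The coefficients in the bracket add up to one, so their derivatives add up to zero. By the Russo formula, the first term of the path therefore contributes at most $C\alpha\eta I(\mu')+\cR$ to the derivative of $\P(A)$, in absolute value. For $C_1$ large, $C\alpha\eta\leq\phi'(v)$. Along the second path we use \eqref{eq:dominate}. In both cases, the current intensity $\nu$ satisfies
\[
-\frac{d}{dv}\P_\nu(A)\geq\delta I(\mu')-|\cR|\qquad\text{and}\qquad I(\nu)\leq CI(\mu')+\cR .
\]
Since $\delta\geq t^{-1/2}$, this gives \eqref{eq:prec} for large $t$.
\end{proof}

\subsection{Four arms and a knot}

Let $\chi$ be a Brownian path of duration one, started uniformly in $B_{1/2}$ and conditioned on $\chi(1)\in B_{1/2}$ and $S(\chi)\supseteq\overline B_2$. This event has positive probability by the support theorem. We call $K=S(\chi)$ the \emph{knot}.

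Let $\sqrt t\leq s\leq t$, $s\leq x\leq10t$ and $0\leq y\leq10t$. Let $J,J'\subseteq[x,x+6s]$ be intervals of length $s$, and put $n=\lfloor s\rfloor$. Choose $T\in J$, $T'\in J'$ and $i,j\in\{1,\dots,n\}$ uniformly. Let $S_1,\dots,S_4$ be the sausages of four Brownian motions $W^1,\dots,W^4$ started at the origin, with durations
\[
u_1=x-i,\qquad u_2=T-u_1,\qquad u_3=y+j,\qquad u_4=T'-u_1 .
\]
The variables $T,T',i,j,\chi$ and the four Brownian motions are independent. Note that $u_2,u_3,u_4\geq1$. Put
\[
X=K\cup S_1\cup S_2\cup S_3\cup S_4 .
\]
\emph{The law of $X$ does not change when $J$ and $J'$ are exchanged}, since this only exchanges the second and fourth arms. Finally, let
\[
h(s,\lambda)=\Lambda^2(\lambda s^\kappa)^{-1/2}.
\]

\begin{lemma}\label{lem:arms}
Suppose that $\nu\geq\lambda\bW_J$ and that $h(s,\lambda)$ is smaller than a suitable constant. Let $y'=y+(\sup J'-x)+3s$. Then $\langle K\cup S_3\cup S_4\rangle\leq Ca(y')+\cR$, and
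\[
\big|\langle X\rangle-a(J)-\langle K\cup S_3\cup S_4\rangle\big|\leq C\,h(s,\lambda)\,a(y')+\cR .
\]
\end{lemma}

\begin{proof}
We write $X$ as the union of two sausages and apply Lemma \ref{lem:absorb}.

\step{STEP 1. Rerouting the beginning of an arm.} Let $W$ be a Brownian motion from the origin, of duration $u\geq1$, and let $v\in B_{1/2}$. Choose $\rho$ uniformly in $[1/4,1/2]$. Let $\zeta$ be the minimum of $1$ and the exit time of $W$ from $B_\rho$. Given $\rho$, the exit time has a uniformly bounded density and is independent of the exit point, which is uniform. Also, $W(1)$ has a bounded density. Hence
\begin{equation}\label{eq:zeta}
\P(\zeta\in dq,\ W(\zeta)\in dz)\leq C\,(dq+\delta_1(dq))\,dz\qquad\text{on }[0,1]\times\overline B_{1/2}.
\end{equation}
Define a path of duration $u+1$ as follows. It first follows a Brownian bridge of duration $1+\zeta$ from $v$ to $W(\zeta)$, conditioned to stay in $B_1$. It then follows $W$ on $[\zeta,u]$. We call it the arm $W$ \emph{rerouted from} $v$.

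Given $(\zeta,W(\zeta))=(q,z)$, this path is a Brownian motion from $v$ that is conditioned to be at $z$ at time $1+q$, and then conditioned on an event of probability at least $c$. The Brownian transition density from $v$ to $z$ in time $1+q$ is also at least $c$. Integrating against \eqref{eq:zeta}, we find that the law of the rerouted arm is at most $C$ times the law of Brownian motion from $v$.

\step{STEP 2. Two paths.} Let $w$ follow $W^1$ backwards and then $W^2$. It has duration $T$, and $w(x-i)=0$. Let $w'$ follow the arm $W^3$ rerouted from $\chi(0)$ backwards, then $\chi$, and then the arm $W^4$ rerouted from $\chi(1)$. It has duration $T''=u_3+u_4+3\in[y,y']$, and $w'(y+j+1)=\chi(0)$.

The pieces removed or inserted in the rerouting lie in $B_1$, so their sausages lie in $K$. Thus
\[
S(w)=S_1\cup S_2,\qquad S(w')=K\cup S_3\cup S_4 .
\]
Given $(i,j,T,T')$, the two paths are independent. By Step 1, the conditional law of $w'$ is at most
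\begin{equation}\label{eq:wprime}
C\,\one\{|w'(y+j+1)|<1\}\,\W_{T''}(dw').
\end{equation}
Let $N(w,w')$ be the number of pairs $(i',j')\in\{1,\dots,n\}^2$ for which $w'(y+j'+1)$ is defined and lies at distance less than one from $w(x-i')$.

Translate both paths by a common vector distributed according to Lebesgue measure, and call $\Pi_0$ the resulting measure on pairs of paths. Given $(i,j,T)$, the duration $T''$ has density at most $1/s$. Averaging \eqref{eq:wprime} over $T',T,i,j$ gives
\begin{equation}\label{eq:Pi}
\Pi_0\leq Cs^{-2}N\cdot\W_J\otimes\mu_0',\qquad\text{where }\mu_0'=\frac Cs\int_y^{y'}\W_u\,du .
\end{equation}
In the same way, the second marginal of $\Pi_0$ is at most $\mu'_0$ if the constant in $\mu_0'$ is large enough. Let $\mu'$ be the restriction of $\mu_0'$ to grains of diameter at most $t$. Since $y'-y\leq9s$, we have $I(\mu')\leq Ca(y')+\cR$. This proves the first claim.

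\step{STEP 3. Counting near-intersections.} We show that
\begin{equation}\label{eq:N}
\P\big(N(w,w')>\Lambda^3s^{2-\kappa}\big)\leq Ct^de^{-\Lambda}.
\end{equation}
Let $(Y_k)$ be a random walk with standard Gaussian steps. We recall Khas'minskii's argument. Suppose that $f\geq0$ and that $\sum_{k=0}^nf(Y_k)$ has expectation at most $m$ from every starting point. By the Markov property its $q$-th moment is at most $q!\,m^q$. Hence it exceeds $2m\Lambda$ with probability at most $2e^{-\Lambda}$.

Let $G(v)=(1+|v|)^{2-d}$. For every $v$ and every starting point,
\[
\E\sum_{k=0}^nG(v-Y_k)\leq C\sum_{k=0}^n(1+k)^{-(d-2)/2}\leq Cs^{2-\kappa}\log s .
\]
We apply Khas'minskii's argument to the two halves of $w$ and take a union bound over $v\in\Z^d\cap B_{3t}$. The function $G$ changes by a bounded factor over bounded distances. Points $v\notin B_{2t}$ give a sum at most $C$ when $w$ stays in $B_t$. So, outside an event of probability $Ct^de^{-\Lambda}$,
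\[
H:=\sup_{v\in\R^d}\sum_{i'=1}^nG\big(v-w(x-i')\big)\leq C\Lambda s^{2-\kappa}\log s .
\]
Now fix $w$ and let $f(v)=\#\{i':|v-w(x-i')|<1\}$. The expected number of visits of $(Y_k)$ to $B(v,1)$ is at most $CG(Y_0-v)$. Thus $\E\sum_kf(Y_k)\leq CH$ from every starting point. By \eqref{eq:wprime}, at the cost of a constant factor in probability, we may treat $w'$ as a two-sided Brownian motion around time $y+j+1$. Khas'minskii's argument then gives $N\leq C\Lambda H$ outside an event of probability $Ce^{-\Lambda}$. Since $C\log s\leq\Lambda$, this proves \eqref{eq:N}.

\step{STEP 4. Conclusion.} Restrict $\Pi_0$ to the pairs with $N\leq\Lambda^3s^{2-\kappa}$ and $\diam(S(w)\cup S(w'))\leq t$. Let $\Pi$ be the image of this restriction on pairs of grains. By \eqref{eq:Pi}, $\Pi\leq g\,\nu\otimes\mu'$ with $g=C\Lambda^3/(\lambda s^\kappa)$, and $g\Lambda=Ch(s,\lambda)^2\leq1$. By \eqref{eq:N}, the $\Pi$-integrals of $p(S\cup S')$, $p(S)$ and $p(S')$ are, up to $\cR$, equal to $\langle X\rangle$, $a(J)$ and $\langle K\cup S_3\cup S_4\rangle$. Lemma \ref{lem:absorb} completes the proof.
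\end{proof}

\subsection{Proof of Lemma \ref{lem:linear}}\label{sec:linear}

\step{STEP 1. Long paths.} Apply Lemma \ref{lem:arms} with $s=x=t/7$, $J=(6s,7s]$, $J'=(s,2s]$ and $\lambda=\delta/t$. Then $y'=y+4s$, and $h(s,\lambda)\leq C\Lambda^2\sqrt\delta$ is small. The set $X$ contains $S_2\cup S_3$, which is a Wiener sausage of duration at least $y+5s$. Hence
\[
a(y+5s)\leq\langle X\rangle+\cR\leq a(t)+Ca(y+4s)+\cR .
\]
Taking $y=0,s,\dots,65s$ in turn, we get
\begin{equation}\label{eq:long}
a(10t)\leq Ca(t)+\cR .
\end{equation}
This proves the lemma when $\eta=1$.

Assume from now on that $\eta<1$. Let $s_0$ be the smallest number of the form $2^{-k}t$ that is at least $\eta t$. Then $\sqrt t\leq s_0\leq2\eta t$. We have $\nu\geq\lambda\bW_J$ for all $J\in\cJ$, with $\lambda=c\xi/(t\log t)$. Since $\kappa\leq2$, for $s_0\leq s\leq t$,
\begin{equation}\label{eq:h}
h(s,\lambda)\leq C\Lambda^2\sqrt{\log t}\ \frac{\delta}{\sqrt\xi}\Big(\frac ts\Big)^{\kappa/2}\leq\frac{\eta}{\log t}\cdot\frac ts\leq\frac1{\log t}.
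\end{equation}

\step{STEP 2. Short paths.} We claim that
\begin{equation}\label{eq:short}
a(5s)\leq C\,\frac st\,a(t)+\cR,\qquad s_0\leq s\leq t .
\end{equation}
Let $T$ be uniform in $J=(t,2t]\in\cJ$. From a path distributed according to $\W_{T+6s}$, keep the two pieces indexed by $[0,T]$ and $[T+s,T+6s]$. The increment over the gap has density at most $s^{-d/2}\leq s^{-\kappa}$. So the measure of this pair is at most $s^{-\kappa}\W_J\otimes\W_{5s}$, and its second marginal is $\W_{5s}$. We restrict to the event that the whole sausage has diameter at most $t$, and apply Lemma \ref{lem:absorb} with $\mu'=\bW_{5s}$ and $g=(\lambda s^\kappa)^{-1}$. By \eqref{eq:h},
\[
a(J+6s)\geq a(J)+\tfrac12a(5s)-|\cR| .
\]
On the other hand, $a(J+6s)-a(J)\leq t^{-1}\int_{2t}^{2t+6s}a(u)\,du$. Now \eqref{eq:long} gives \eqref{eq:short}.

\step{STEP 3. Exchanging two arms.} Let $s\geq s_0$, and suppose that $J=(x,x+s]$ and $J+s$ both belong to $\cJ$. Apply Lemma \ref{lem:arms} with $y=0$ to the pair $(J+s,J)$, and then to the pair $(J,J+s)$. The term $\langle X\rangle$ is the same in both cases. The two terms $\langle K\cup S_3\cup S_4\rangle$ do not depend on $x$, because $u_3=j$ and $u_4=(T'-x)+i$. We subtract the two estimates and use \eqref{eq:h} and \eqref{eq:short}. This gives a number $b_s$, not depending on $J$, such that
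\begin{equation}\label{eq:increment}
|a(J+s)-a(J)-s\,b_s|\leq CD,\qquad\text{where }D=\frac{\eta\,a(t)}{\log t}+Ct^Ce^{-\Lambda}Q(3t).
\end{equation}

\step{STEP 4. Summing over the scales.} Let $s_0\leq s\leq t/2$ be of the form $2^{-k}t$. The intervals $(2s,4s]$ and $(4s,6s]$ belong to $\cJ$, and so do their halves. Applying \eqref{eq:increment} at both scales gives $|b_{2s}-b_s|\leq CD/s$. Hence $|b_s-b|\leq CD/s$, where $b=b_t$. By \eqref{eq:long} and \eqref{eq:increment}, $t|b|\leq Ca(t)+\cR$.

Put $\psi(J)=a(J)-b\,m(J)$. Consider the intervals of $\cJ$ with a given base point $x\in\{0,t,2t\}$ and a given length $s\geq s_0$. They are consecutive, so $\psi$ varies by at most $CD$ among them. The value of $\psi$ on $(x+2s,x+4s]$ is the average of its values on the two halves, which links the lengths $s$ and $2s$. For $s=t$, the interval $(t,2t]$ occurs for all three base points. Therefore $\psi$ varies by at most $CD\log t$ among all intervals of $\cJ$ of length at least $s_0$. By \eqref{eq:short}, $|\psi((s_0,2s_0])|\leq C\eta\,a(t)+\cR$. Consequently, for all these intervals,
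\begin{equation}\label{eq:psi}
|a(J)-b\,m(J)|\leq C\eta\,a(t)+\cR .
\end{equation}

Let $x\in\{0,t,2t\}$, and let $u\geq0$ lie in $[x-s_0,x+3s_0]$. Up to $\cR$, the value $a(u)$ lies between $a((x-2s_0,x-s_0])$ and $a((x+3s_0,x+4s_0])$. If the first of these intervals is not in $\cJ$, then $x<3s_0$ and we use $a(u)\geq0$ instead. In all cases
\[
|a(u)-bu|\leq C\eta\,a(t)+\cR .
\]
This covers $u=t$ and $u=2t$. It also extends \eqref{eq:psi} to the intervals of $\cJ$ that are shorter than $s_0$. Thus each of $I(\bmu^t)$, $I(\bmu^{2t})$ and $I(\pi)$ differs from $b$ by at most $C\eta\,a(t)/t+\cR$. \qed

\section{Theorems \ref{thm:coupling}--\ref{thm:optimal}: the coupling}\label{sec:coupling}

\subsection{Proof of Theorem \ref{thm:coupling}}\label{sec:chains}

Fix a large $t$ and put $L_k=2^kt$. We consider two sequences of intensities $(\mu_k)_{k\geq0}$, both starting from $\mu_0=\bmu^t$.
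\begin{itemize}
\item In the first, $\mu_k=\bmu^{L_k}$. By Lemma \ref{lem:limit}, its local limit is the model $V_\infty^\alpha$.
\item In the second, $\mu_k$ is the restriction of $\mu^t$ to grains of diameter at most $L_k$. Its local limit is the model $V_t^\alpha$.
\end{itemize}
For either sequence we write $\P_{\alpha,k}=\P_{\alpha\mu_k}$, and $\P_{\alpha,\infty}$ for the law of the limit. We claim that, for both sequences and all $\alpha\leq\alpha_0$,
\begin{equation}\label{eq:chain}
\alpha\mu_k\prec_{L_k}(\alpha+\sigma_{L_k})\mu_{k+1}\qquad\text{and}\qquad\alpha\mu_{k+1}\prec_{L_k}(\alpha+\sigma_{L_k})\mu_k .
\end{equation}
For the first sequence this is Proposition \ref{prop:doubling}. For the second, use the paths
\[
\nu_u=(\alpha+u\sigma_{L_k})\mu_k\qquad\text{and}\qquad\nu_u=(\alpha+u\sigma_{L_k})\mu_k+(1-u)\alpha(\mu_{k+1}-\mu_k),
\]
respectively. A sausage of lifetime $t$ has diameter larger than $L_k$ with probability at most $Ce^{-cL_k}$. So \eqref{eq:pivincl} gives $I(\mu_{k+1}-\mu_k)\leq Ce^{-cL_k}Q(3L_k)$, and \eqref{eq:prec} follows from the Russo formula.

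Let $\Delta'=2\sum_{k\geq0}\sigma_{L_k}\leq C\sigma_t$. Let $A$ be increasing and depend only on $\overline B_R$, with $R\geq1$. Summing \eqref{eq:local} along the sequence and passing to the limit, we obtain, for all $k\geq0$ and $\alpha\leq\alpha_0-\Delta'$,
\begin{equation}\label{eq:tolimit}
\max\big\{\P_{\alpha+\Delta',\infty}(A)-\P_{\alpha,k}(A),\ \P_{\alpha+\Delta',k}(A)-\P_{\alpha,\infty}(A)\big\}\leq R^de^{-L_k^\eps/3}.
\end{equation}
Take $k=0$ and combine the two sequences. Since $2\Delta'\leq\Delta$, we get
\[
\P(V_t^{\alpha+\Delta}\in A)-2R^de^{-t^\eps/3}\leq\P(V_\infty^\alpha\in A)\leq\P(V_t^{\alpha-\Delta}\in A)+2R^de^{-t^\eps/3}.
\]

The sets $\overline B_R\setminus V$ take values in the compact metric space of closed subsets of $\overline B_R$, on which inclusion is a closed partial order. On such a space, Strassen's theorem \cite[Theorem 11]{Str65} says that if $\P_1(A)\leq\P_2(A)+q$ for all increasing events $A$, then some coupling of $\P_1$ and $\P_2$ is ordered with probability at least $1-q$. We apply it twice and glue the two couplings along $V_\infty^\alpha\cap\overline B_R$. \qed

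\subsection{Proof of Theorem \ref{thm:optimal}}

In this proof constants depend on $d$ and $\alpha$, but not on $K$. Let $R=K\sqrt t$, $r=R^{-(d-2)/2}$ and $Y=|V\cap B_R|/|B_R|$.

For interlacements at level $\alpha'$, the mean of $Y$ is $m(\alpha')=\exp(-\alpha'\capa(\overline B_1))$. The trajectories whose sausage contains two given points $x,y$ have intensity at most $C\alpha'(1+|x-y|)^{2-d}$. By the Poincar\'e inequality, $\Var Y\leq Cr^2$ for $\alpha'\leq2\alpha$. So there is a constant $C_2$ such that, at level $\alpha+C_2r$, the event $\{Y\leq m(\alpha)-r\}$ has probability at least $1/2$.

Consider the Poisson process of trajectories that visit $\overline B_{R+1}$. The density of its law at level $\alpha\pm C_2r$ with respect to its law at level $\alpha$ has second moment $\exp(C_2^2r^2\capa(\overline B_{R+1})/\alpha)\leq C$. We apply Cauchy--Schwarz, and argue in the same way at level $\alpha-C_2r$. This gives $q=q(d,\alpha)>0$ such that, for $V_\infty^\alpha$,
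\[
\P(Y\leq m(\alpha)-r)\geq q\qquad\text{and}\qquad\P(Y\geq m(\alpha)+r)\geq q .
\]

For $V_t^{\alpha\pm\Delta}$, the means $m_\pm=\exp(-(\alpha\pm\Delta)\mu^t(S\ni0))$ of $Y$ differ by at most $C\Delta$. The volume of a sausage of lifetime $t$ has second moment at most $Ct^2$, by subadditivity. The Poincar\'e inequality therefore gives $\Var Y\leq Ct/R^d=Cr^2/K^2$. Fix $K$ so large that $\P(|Y-m_\pm|>r/2)\leq q/3$.

If \eqref{eq:sandwich} has probability at least $1-q/3$, it follows that $m_+\leq m(\alpha)-r/2$ and $m_-\geq m(\alpha)+r/2$. Hence $C\Delta\geq r=K^{-(d-2)/2}t^{-(d-2)/4}$. \qed

\section{Theorem \ref{thm:main}: the percolation functions}\label{sec:main}

We write $A_R=\{0\lr\partial B_R\}$. Given a large scale $\ell$, we put $M=\ell^{9d}$ and
\[
\mathrm{con}(\nu)=\P_\nu(B_\ell\lr\partial B_{10\ell}),\qquad\mathrm{dis}(\nu)=\P_\nu(B_\ell\nlr\partial B_M).
\]
In the next two lemmas, $\nu$ is an isotropic intensity of range $\ell$ with $\|\nu\|\leq C_0$, and $\ell$ is larger than a constant.

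\begin{lemma}{\bf (Finite box criteria)}\label{lem:criteria}
There is $c_1=c_1(d)\in(0,1/2)$ such that the following holds.\\
{\rm(a)} If $\mathrm{con}(\nu)\leq2c_1$, then $\P_\nu(A_R)\leq Ce^{-cR/\ell}$ for all $R$.\\
{\rm(b)} If $\mathrm{dis}(\nu)\leq2e^{-\log^2\ell}$, then $\P_{(1-2\ell^{-2})\nu}(A_R)\geq\P_\nu(A_{M/2})-e^{-c\log^2\ell}$ for all $R$.
\end{lemma}

\begin{lemma}{\bf (From pivotal balls to pivotal grains)}\label{lem:pivotal}
Suppose that $\mathrm{con}(\nu)\geq c_1$.\\
{\rm(a)} Let $\nu'\leq\nu$ be any intensity, and let $A=\{E\lr F\text{ in }D\}$ with $D$ bounded. Suppose that $B(z,20\ell)\subseteq D$, and let $\Gamma_z$ be the set of grains that meet $B(z,20\ell)$. Then, with $I$ computed under $\P_{\nu'}$,
\[
\P_{\nu'}\big(V\notin A,\ V\cup B(z,3\ell)\in A\big)\leq\ell^{5d}\,I(\nu'|_{\Gamma_z}).
\]
{\rm(b)} For $A=A_R$ with $R\geq3M$, we have $\mathrm{dis}(\nu)\,Q(\ell)\leq C\ell^{5d}M^d\,I(\nu)$ under $\P_\nu$.
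\end{lemma}

Lemma \ref{lem:pivotal} is proved in Section \ref{sec:pivotal} and Lemma \ref{lem:criteria} in the appendix. We first derive the theorem from them.

\subsection{One step in infinite volume}

Unlike \eqref{eq:local}, the next estimate has an error that decreases with $R$.

\begin{proposition}\label{prop:step}
Let $t$ be large, and suppose that $\nu\prec_t\nu'$ and $\nu'(S\ni0)\geq1/t$. Then, for all $R\geq3(3t)^{9d}$,
\[
\P_{(1+1/t)\nu'}(A_R)\leq\P_{(1-1/t)\nu}(A_R)+e^{-\sqrt R}.
\]
\end{proposition}

\begin{proof}
Let $(\nu_u)$ be as in Definition \ref{def:prec}, and let $\ell=3t$. For events that depend only on $\overline B_M$, the error in \eqref{eq:local} is at most $e^{-\log^2\ell}$. There are three cases.

\emph{Case 1: $\mathrm{con}(\nu_1)\leq2c_1$.} By Lemma \ref{lem:criteria}(a), the left-hand side is at most $Ce^{-cR/\ell}\leq e^{-\sqrt R}$.

\emph{Case 2: $\mathrm{dis}(\nu_0)\leq2e^{-\log^2\ell}$.} Put $q=\P_{\nu_0}(A_{M/2})$. Cover $B_\ell$ by $C\ell^d$ unit balls. One of them is joined to $\partial B_M$ with probability at least $c\ell^{-d}$, and it is vacant with probability at least $e^{-C_0}$. By the FKG inequality and translation invariance, $q\geq c\ell^{-d}$. Lemma \ref{lem:criteria}(b) gives
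\[
\P_{(1-1/t)\nu}(A_R)\geq q-e^{-c\log^2\ell}.
\]
An independent system with intensity $\nu'/t$ leaves the origin vacant with probability at most $e^{-1/t^2}$. Hence, by \eqref{eq:local},
\[
\P_{(1+1/t)\nu'}(A_R)\leq e^{-1/t^2}\,\P_{\nu_1}(A_{M/2})\leq e^{-1/t^2}q+e^{-\log^2\ell}.
\]
The claim follows, since $(1-e^{-1/t^2})q\geq c\ell^{-d-2}$ exceeds the sum of the two errors.

\emph{Case 3: neither of the above.} By \eqref{eq:local}, $\mathrm{con}(\nu_u)\geq c_1$ and $\mathrm{dis}(\nu_u)\geq e^{-\log^2\ell}$ for every $u$. Lemma \ref{lem:pivotal}(b) then shows that $e^{-t^\eps/2}Q(3t)\leq I(\nu_u)/t$ for $A=A_R$. By \eqref{eq:prec}, $\P_{\nu_u}(A_R)$ is non-increasing in $u$. Thus $\P_{\nu'}(A_R)\leq\P_\nu(A_R)$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:time}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider either sequence from Section \ref{sec:chains}, and let $\alpha\leq\alpha_0-1/2$. Apply Proposition \ref{prop:step} to \eqref{eq:chain} at level $\alpha/(1-1/L_k)$. For $\{i,j\}=\{k,k+1\}$ this gives
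\begin{equation}\label{eq:onestep}
\P_{\alpha+2\sigma_{L_k},\,i}(A_R)\leq\P_{\alpha,j}(A_R)+e^{-\sqrt R},\qquad R\geq3(3L_k)^{9d}.
\end{equation}
Write $\vartheta_k(\alpha)=\lim_{R\to\infty}\P_{\alpha,k}(A_R)$ for $0\leq k\leq\infty$. In the rest of the argument all levels are at most $\alpha_0-1+4\Delta'$.

Letting $R\to\infty$ in \eqref{eq:onestep} and iterating, we get $\vartheta_0(\alpha+\Delta')\leq\vartheta_k(\alpha)\leq\P_{\alpha,k}(A_R)$ for all finite $k$ and all $R$. Let $k\to\infty$ and then $R\to\infty$. This yields
\begin{equation}\label{eq:dir1}
\vartheta_0(\alpha+\Delta')\leq\vartheta_\infty(\alpha).
\end{equation}
For the converse, given a large $R$, let $k$ be the largest integer with $3(3L_k)^{9d}\leq R$. Then $L_k\geq cR^{1/(9d)}$ and $k\leq C\log R$. We use \eqref{eq:tolimit} to go from the limit to $\mu_k$, and \eqref{eq:onestep} to go from $\mu_k$ to $\mu_0$:
\[
\P_{\alpha+2\Delta',\infty}(A_R)\leq\P_{\alpha,0}(A_R)+ke^{-\sqrt R}+R^de^{-L_k^\eps/3}.
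\]
Both errors vanish as $R\to\infty$, so
\begin{equation}\label{eq:dir2}
\vartheta_\infty(\alpha+2\Delta')\leq\vartheta_0(\alpha).
\end{equation}

The function $\vartheta_0$ is the same for the two sequences, while $\vartheta_\infty$ is $\theta_\infty$ for the first and $\theta_t$ for the second. Since $3\Delta'\leq\Delta$, \eqref{eq:dir1} and \eqref{eq:dir2} prove both inequalities of the theorem for $\alpha\leq\alpha_0-1$. For larger $\alpha$ both left-hand sides vanish, because $\theta_t(\alpha_0-1+\Delta)\leq\theta_\infty(\alpha_0-1)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:time}]
Put $\rho=\lambda r^d$. After scaling space by $1/r$, the complement of $\mathcal O_{t,r}$ has the law of $V_T^{\rho T}$, where $T=t/r^2$. Let $T_\pm=(\alpha_*\pm\rho^{\gamma-\eps})/\rho$. By Theorem \ref{thm:main} with $\eps/2$ in place of $\eps$, we have $|\alpha_c(T_\pm)-\alpha_*|<\rho^{\gamma-\eps}$ for small $\rho$. So there is percolation at $T_-$ and none at $T_+$. We conclude by monotonicity in $t$.
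\end{proof}

The corollary also holds with the open neighbourhoods used in \cite{EMP17}. Indeed, an open $r$-neighbourhood lies between the closed ones of radii $r'$ and $r$, for every $r'<r$.

\subsection{Proof of Lemma \ref{lem:pivotal}}\label{sec:pivotal}

\step{STEP 1. Joining two unit balls.} For $|v-v'|\leq6\ell$, let $G_{v,v'}$ be the event that $B(v,1)$ and $B(v',1)$ are vacant and are joined by a vacant path in $B(v,10\ell)$. We claim that
\begin{equation}\label{eq:twopoint}
\P_\nu(G_{v,v'})\geq\ell^{-2d}.
\end{equation}
The two balls are vacant with probability at least $e^{-2C_0}$, so we may assume that $r=|v-v'|\geq1$. Covering $B_\ell$ by $C\ell^d$ unit balls and using $\mathrm{con}(\nu)\geq c_1$, we see that $B(v,1)\lr\partial B(v,r)$ in $\overline B(v,r)$ with probability at least $c\ell^{-d}$. Cover this sphere by $C\ell^{d-1}$ unit balls centered on it. By isotropy, $B(v',1)$ is reached with probability at least $c\ell^{1-2d}$. The FKG inequality now gives \eqref{eq:twopoint}. By monotonicity, the bound also holds under $\P_{\nu'}$ for every $\nu'\leq\nu$.

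\step{STEP 2. Opening a ball.} Let $A=\{E\lr F\text{ in }D\}$ with $B(z,20\ell)\subseteq D$, where $D=\R^d$ is allowed. Let $\Gamma\supseteq\Gamma_z$, and let $\P'$ be $\P_{\nu'}$ conditioned on the grains outside $\Gamma$. Cover $\overline B(z,3\ell)$ by $C\ell^d$ open unit balls centered in it. For two centers $v,v'$, let $A_{v,v'}$ be the event that $E$ is joined to $B(v,1)$ in $(V\cup B(v,1))\cap D$, and that $F$ is joined to $B(v',1)$ in $(V\cup B(v',1))\cap D$.

If $V\cup B(z,3\ell)\in A$, then $A$ or one of the events $A_{v,v'}$ occurs. To see this, consider the first and last visits of a connecting path to $\overline B(z,3\ell)$. Moreover, $A_{v,v'}\cap G_{v,v'}\subseteq A$, and $G_{v,v'}$ depends only on grains in $\Gamma$. By the FKG inequality, $\P'(A)\geq\ell^{-2d}\,\P'(A_{v,v'})$. Summing over $v$ and $v'$ gives
\begin{equation}\label{eq:open}
\P'\big(V\cup B(z,3\ell)\in A\big)\leq\ell^{5d}\,\P'(A).
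\end{equation}
Take $\Gamma=\Gamma_z$. An increasing and a decreasing event are negatively correlated, so the event in (a) has $\P'$-probability at most $\ell^{5d}\P'(A)\P'(A^c)$. Part (a) follows from \eqref{eq:poincare}.

\step{STEP 3. Closing a ball.} Now let $\nu'=\nu$ and $A=A_R$, and let $\Gamma$ be the set of grains that meet $\overline B(z,M)$. A path from $0$ to $\partial B_R$ has diameter larger than $2M$. If $B(z,\ell)\nlr\partial B(z,M)$, such a vacant path cannot meet $\overline B(z,\ell)$, since $V$ is open. By the FKG inequality,
\[
\P'(A^c)\geq\mathrm{dis}(\nu)\,\P'\big(V\setminus\overline B(z,\ell)\notin A\big).
\]
The event $\Piv(z,\ell)$ is the intersection of an increasing and a decreasing event. Together with \eqref{eq:open}, this gives
\[
\mathrm{dis}(\nu)\,\P'(\Piv(z,\ell))\leq\ell^{5d}\,\P'(A)\,\P'(A^c).
\]
Take expectations, use \eqref{eq:poincare} and integrate over $z$. A given grain belongs to $\Gamma$ for a set of points $z$ of volume at most $CM^d$. This proves (b). \qed

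\appendix
\section{Proof of Lemma \ref{lem:criteria}}

Part (a) is the usual Peierls argument. Tile $\R^d$ by cubes of diameter $\ell$. Call a cube with center $v$ open if $B(v,\ell)\lr\partial B(v,10\ell)$. For $R\geq30\ell$, the event $A_R$ yields a self-avoiding sequence of $k\geq cR/\ell$ open cubes, each touching the next, that starts at the origin. There are at most $C^k$ such sequences. Each contains $ck$ cubes whose centers are more than $21\ell$ apart, and the states of these cubes are independent. The constants here depend only on $d$. Thus $\P_\nu(A_R)\leq C^k(2c_1)^{ck}$, which proves (a) for $c_1$ small.

We turn to (b). Let $\rho=\ell^{8d}$, $M'=M^{9d}$, $n=\lceil M'\rceil$ and $\nu^-=(1-\ell^{-2})\nu$. Let $e_1,e_2$ be the first two coordinate vectors. Put $z_i=4i\rho e_1$ and $F_i=B(z_i,\rho)$, and let $D$ be the open $20\rho$-neighbourhood of the segment $[0,z_n]$. In Steps 1 and 2 we prove that, for $E=\{0\}$ and for $E=B_\ell$,
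\begin{equation}\label{eq:tube}
\P_{\nu^-}(E\lr F_n\text{ in }D)\geq\P_\nu(E\lr\partial B_{2\rho})-e^{-c\log^2\ell}.
\end{equation}
The assumption on $\mathrm{dis}(\nu)$ implies $\mathrm{con}(\nu)\geq c_1$, so Lemma \ref{lem:pivotal}(a) is available.

\step{STEP 1. Steering.} Let $U_i=B(z_i,3\ρ)$, and let $H_i$ be the event that $B(z,3\ell)\lr F_{i+1}$ in $D$ for every $z\in U_i$. Fix $v\in U_i$ and put $r=|v-z_{i+1}|\in[\rho,7\rho]$. The ball $\overline B(v,r)$ lies in $D$. Its boundary is covered by $N=N(d)$ rotated copies of the cap $\partial B(v,r)\cap F_{i+1}$. By isotropy and the FKG inequality (the square-root trick), the probability that $B(v,\ell)$ is not joined to this cap in $\overline B(v,r)$ is at most $\mathrm{dis}(\nu)^{1/N}$. A union bound over an $\ell$-net of $U_i$ gives
\begin{equation}\label{eq:H}
\P_\nu(H_i^c)\leq e^{-c\log^2\ell}.
\end{equation}

\step{STEP 2. Gluing.} Let $\Gamma^i$ be the set of grains that meet $B(z_i,3\rho+20\ell)$. Define $\nu^0=\nu$ and $\nu^{i+1}=\nu^i-\ell^{-3}\nu|_{\Gamma^i}$. A grain belongs to at most two of the sets $\Gamma^i$, so $\nu^-\leq\nu^i\leq\nu$. Let
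\[
G_0=\{E\lr\partial B_{2\rho}\},\qquad G_i=\{E\lr F_i\text{ in }D\}\quad(1\leq i\leq n).
\]
On $G_i$, the set $E$ is joined in $D$ to a vacant path in $\overline B(z_i,2\rho)$ of diameter at least $\rho$.

Fix $i<n$ and take $A=G_{i+1}$. On $G_i\cap H_i\cap A^c$, every point $z$ within distance one of that path lies in $U_i$ and satisfies $V\cup B(z,3\ell)\in A$. These points have volume at least $c\rho$. For $0\leq u\leq\ell^{-3}$, let $f(u)$ be the probability of $A$ under the intensity $\nu^i-u\,\nu|_{\Gamma^i}$. Put $q=\P_{\nu^i}(G_i\cap H_i)$. The event $G_i\cap H_i$ is increasing, so $G_i\cap H_i\cap A^c$ has probability at least $q-f(u)$ under that intensity.

We integrate Lemma \ref{lem:pivotal}(a) over $z\in U_i$. Each grain is counted for a set of points $z$ of volume at most $C\ell^d$. By the Russo formula,
\[
c\rho\,(q-f(u))\leq C\ell^{6d}\,I(\nu|_{\Gamma^i})=C\ell^{6d}f'(u).
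\]
Hence $f(\ell^{-3})\geq q-\exp(-c\ell^{2d-3})$. With \eqref{eq:H}, this gives
\[
\P_{\nu^{i+1}}(G_{i+1})\geq\P_{\nu^i}(G_i)-2e^{-c\log^2\ell}.
\]
Since $n$ is polynomial in $\ell$, summing over $i$ proves \eqref{eq:tube}.

\step{STEP 3. Iteration.} With $E=\{0\}$, \eqref{eq:tube} gives
\begin{equation}\label{eq:iterate}
\P_{\nu^-}(A_{M'/2})\geq\P_\nu(A_{M/2})-e^{-c\log^2\ell}.
\end{equation}
With $E=B_\ell$, it shows that the event $\{B_\ell\lr F_n\text{ in }D\}$ has $\P_{\nu^-}$-probability at least $1/2$. Its translates by multiples of $50\rho e_2$ are independent. At least $c\ell^d$ of them start inside $B_M$, and each of these implies $B_M\lr\partial B_{M'}$. Therefore
\[
\P_{\nu^-}(B_M\nlr\partial B_{M'})\leq2^{-c\ell^d}\leq e^{-\log^2M}.
\]
So $\nu^-$ satisfies the hypothesis of (b) with $M$ in place of $\ell$.

We iterate along the scales $\ell_0=\ell$ and $\ell_{j+1}=\ell_j^{9d}$. We have $\prod_j(1-\ell_j^{-2})\geq1-2\ell^{-2}$, and the errors in \eqref{eq:iterate} add up to at most $2e^{-c\log^2\ell}$. This proves (b), after decreasing $c$. \qed

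\end{document}
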